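\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hc}{\mathbb{H}_c}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\M}{\mathbf{M}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\title{Disk-like cubic Rauzy fractals via the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $a\geq b\geq1$, let $\T_{a,b}$ be the Rauzy fractal of the substitution $1\mapsto1^a2$, $2\mapsto1^b3$, $3\mapsto1$. Loridant proved Akiyama's conjecture that $\T_{a,b}$ is a closed topological disk exactly when $2b-a\leq3$. We give a short proof that uses no automata and no previously computed boundary graph. It rests on the fact that the underlying beta-transformation is a simplicial map of the triangular lattice, under which every triangle has exactly one lift. The same fact yields Loridant's H\"older parametrization of $\partial\T_{a,b}$ for all $a\geq b\geq1$.
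\end{abstract}

\maketitle

\section{Introduction}

Rauzy~\cite{Rauzy} represented the dynamics of the Tribonacci substitution on a compact subset of the plane with fractal boundary. His construction was extended to Pisot numeration systems~\cite{Thurston,Akiyama} and to unimodular Pisot substitutions~\cite{ArnouxIto}. For a single substitution, many topological properties of the resulting \emph{Rauzy fractal} can be tested on finite graphs~\cite{SiegelThuswaldner}. For an infinite family, these graphs have to be determined and analysed for all values of the parameters.

This paper deals with the Rauzy fractals $\T_{a,b}$ of the substitutions
\[
\sigma_{a,b}:\quad 1\mapsto1^a2,\qquad 2\mapsto1^b3,\qquad 3\mapsto1\qquad\qquad(a\geq b\geq1).
\]
Akiyama conjectured in 1997 that $\T_{a,b}$ is a closed topological disk if and only if $2b-a\leq3$, and Loridant~\cite{Loridant} proved this. We give a new proof of his theorem, and also of the parametrization theorem that accompanies it.

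Let us describe the earlier proofs. Messaoudi~\cite{Messaoudi00,Messaoudi06} settled the case $b=1$. Thuswaldner~\cite{Thuswaldner} computed the contact graphs of the family. Loridant, Messaoudi, Surer and Thuswaldner~\cite{LMST} determined the boundary graph for $2b-a\leq3$, and excluded the other parameters by counting neighbors in a periodic tiling. The proof in~\cite{Loridant} builds on the graphs from these two papers. In each of four parameter ranges, it orders the contact graph, verifies tables of identities that make a boundary parametrization continuous, and computes two B\"uchi automata to prove injectivity.

We replace these steps by three arguments, each uniform in $a$ and $b$. The set $\T_{a,b}$ is one tile of Thurston's beta-tiling, whose tiles we index by the vertices of the triangular lattice.
\begin{itemize}
\item The beta-transformation maps the horizontal strips of this lattice monotonically onto the vertical ones (Lemma~\ref{lem:lift}). Lifting the six edges at the origin repeatedly therefore produces closed curves, and these converge to a parametrization of $\partial\T_{a,b}$.
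\item If $2b-a\leq3$, two orbits cannot stay at lattice distance $2$ for six steps (Lemma~\ref{lem:six}). Hence only adjacent tiles meet, and the parametrization is injective.
\item If $2b-a\geq4$, there is a vector $v$ such that $\T_{a,b}$ meets $\T_{a,b}+2v$ without overlapping $\T_{a,b}+v$. By Hopf's chord theorem~\cite{Hopf}, no disk does this.
\end{itemize}
Besides Hopf's theorem, we rely only on the Jordan--Sch\"onflies theorem and on the Pisot property of $\sigma_{a,b}$.

Several ingredients have precedents. Our coordinates are those of shift radix systems~\cite{ABBPT}. The facts of Subsection~\ref{sub:tiles} are known~\cite{FrougnySolomyak,Akiyama,BSSST}, and are reproved for completeness. The idea that the contact distance is monotone, so that neighbors can be sought one layer at a time, underlies the algorithms of Scheicher and Thuswaldner~\cite{ScheicherThuswaldner} and of Loridant, Thuswaldner and Zhang~\cite{LTZ}. Bandt and Wang~\cite{BandtWang} related six neighbors to disk-likeness for self-affine lattice tiles. Boundary curves are generated by subdivision in~\cite{Dekking,AkiyamaLoridant}, and we follow~\cite{AkiyamaLoridant,Loridant} in taking the parameter lengths from a positive eigenvector. Another combinatorial model of the Tribonacci tiling is given in~\cite{BHJ}.

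Section~\ref{sec:main} fixes the notation and states the two theorems. Section~\ref{sec:lattice} introduces the lattice and the tiles, and Section~\ref{sec:param} constructs the parametrization. The disks are characterized in Section~\ref{sec:proof}, and Section~\ref{sec:conc} contains two comments. The appendix holds a count of edges that is needed for Theorem~\ref{thm:param} only.

\section{Main results}\label{sec:main}

\subsection{The substitutions}
Fix integers $a\geq b\geq1$ and write $\sigma=\sigma_{a,b}$. For a word $u$ over $\{1,2,3\}$, let $\mathbf l(u)\in\ZZ^3$ count the occurrences of the three letters. Then $\mathbf l(\sigma(u))=\M\,\mathbf l(u)$, where
\[
\M=\begin{pmatrix}a&b&1\\1&0&0\\0&1&0\end{pmatrix}.
\]
The characteristic polynomial $x^3-ax^2-bx-1$ is irreducible. It has a root $\beta\in(a,a+1)$, and its other roots satisfy $\alpha:=\max\{|\alpha_1|,|\alpha_2|\}<1$ (see~\cite{Brauer}). Put $r=1/\beta$ and $s=\beta-a$. Then
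\begin{equation}\label{eq:beta}
\beta=a+s,\qquad \beta s=b+r,\qquad \beta r=1,\qquad 0<r<s<1.
\end{equation}
Thus $\mathbf v=(1,s,r)$ is a left eigenvector of $\M$. The numbers $1,s,r$ are linearly independent over $\QQ$, and the group $\Lambda=\ZZ+\ZZ s+\ZZ r$ satisfies $\beta\Lambda=\Lambda$.

\subsection{The Rauzy fractals}
The contracting plane of $\M$ is $\Hc=\mathbf v^\perp$. Let $\pi:\RR^3\to\Hc$ be the projection along the expanding eigenline, and let $\h$ be the restriction of $\M$ to $\Hc$. The map $\h$ is invertible. Since its eigenvalues are distinct, we can fix a norm with $\|\h p\|\leq\alpha\|p\|$.

Each $x\in\Lambda$ equals $\langle\mathbf x,\mathbf v\rangle$ for a unique $\mathbf x\in\ZZ^3$, and we put $x^*=\pi(\mathbf x)$. This map is additive, and $(\beta x)^*=\h x^*$. The \emph{value} of a word $u$ is $\langle\mathbf l(u),\mathbf v\rangle$, so $\sigma$ multiplies values by $\beta$. Let $\N$ be the set of values of the finite prefixes, including the empty one, of the fixed point $w=\lim\sigma^k(1)$. The \emph{Rauzy fractal} of $\sigma$ is
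\[
\T=\T_{a,b}=\overline{\{\pi\mathbf l(u)\,;\ u\text{ is a finite prefix of }w\}}=\overline{\N^*}.
\]
The two results to be proved are Theorems~2.1 and~2.2 of~\cite{Loridant}.

\begin{theorem}\label{thm:disk}
Let $a\geq b\geq1$. The set $\T_{a,b}$ is a closed topological disk if and only if $2b-a\leq3$.
\end{theorem}

\begin{theorem}\label{thm:param}
Let $a\geq b\geq1$, and denote by $\lambda$ the largest real root of
\begin{equation}\label{eq:lambda}
x^4+(1-b)x^3+(b-a)x^2-(a+1)x-1.
\end{equation}
Then $\partial\T_{a,b}$ is the image of a map $C:[0,1]\to\Hc$ that satisfies $C(0)=C(1)$ and is H\"older continuous with exponent $-\log\alpha/\log\lambda$. Moreover, $\partial\T_{a,b}$ is the Hausdorff limit of closed polygonal curves $\Delta_n$ whose vertex sets satisfy $V_n\subset V_{n+1}\subset C(\QQ(\lambda)\cap[0,1])$.
\end{theorem}

\section{A triangular lattice for the tiling}\label{sec:lattice}

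\subsection{The beta-transformation}
Let $X=\Lambda\cap[0,1)$, and define $\tau:X\to X$ by $\tau x=\beta x-\lfloor\beta x\rfloor$. We identify $\ZZ^2$ with $X$ through
\begin{equation}\label{eq:coord}
(m,n)\ \longleftrightarrow\ mr+ns-f(m,n),\qquad\text{where } f(m,n)=\lfloor mr+ns\rfloor .
\end{equation}
By~\eqref{eq:beta}, the product of this number with $\beta$ is congruent to $nr-f(m,n)s$ modulo $1$. Hence
\begin{equation}\label{eq:srs}
\tau(m,n)=(n,-f(m,n)).
\end{equation}

Two points of $\ZZ^2$ are \emph{adjacent}, and form an \emph{edge}, if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. This graph is the triangular lattice. Its path distance $d$ is given by the norm $\max\{|m|,|n|,|m+n|\}$. A \emph{triangle} is a set of three pairwise adjacent points. No four points are pairwise adjacent. Each edge lies in two triangles, whose remaining vertices are at distance $2$.

A \emph{gallery} is a finite sequence of triangles in which any two successive terms intersect in an edge. We say that it \emph{crosses} these edges. A \emph{lift} of an edge is an edge that $\tau$ maps onto it, and lifts of triangles are defined in the same way.

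\begin{lemma}\label{lem:lift}
The map $\tau$ has the following properties.
\begin{itemize}
\item[(i)] $d(\tau x,\tau y)\leq d(x,y)$ for all $x,y\in X$.
\item[(ii)] Every triangle $\delta$ has exactly one lift $\tilde\delta$.
\item[(iii)] If $\delta,\delta'$ are the two triangles containing an edge $e$, there is a gallery from $\tilde\delta$ to $\tilde\delta'$ that crosses each lift of $e$ once and crosses no other edge. In particular, $e$ has a lift.
\end{itemize}
\end{lemma}

\begin{proof}
Since $r,s,s-r\in(0,1)$, the function $f$ increases by $0$ or $1$ along each of the steps $(1,0)$, $(0,1)$, $(-1,1)$. So $\tau$ changes by $(0,0)$ or $(0,-1)$ along the first step, and by $(1,0)$ or $(1,-1)$ along the other two. This proves (i).

Fix $n$. The horizontal strip $\ZZ\times\{n,n+1\}$ is the full preimage of the vertical strip $\{n,n+1\}\times\ZZ$. Call an edge joining the two lines of a strip a \emph{rung}. Give the rung $\{(m,n),(m',n+1)\}$ of the first strip the number $m+m'$, and the rung $\{(n,-k),(n+1,-k')\}$ of the second the number $k+k'$. In each strip this numbers the rungs bijectively by $\ZZ$, and the triangles are the unions of two consecutive rungs.

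The map $\tau$ sends rung $j=m+m'$ to rung $\varphi(j)=f(m,n)+f(m',n+1)$. Passing from $j$ to $j+1$ increases one of $m,m'$ by $1$, so
\[
\varphi(j+1)-\varphi(j)\in\{0,1\}.
\]
Also $\varphi(j)\to\pm\infty$ as $j\to\pm\infty$. Therefore the triangle between rungs $i$ and $i+1$ of the vertical strip has exactly one lift, namely the triangle at which $\varphi$ jumps from $i$ to $i+1$. The lifts of rung $i$ are the rungs between this jump and the preceding one. This proves (ii), and also (iii) when $e$ is not vertical.

A vertical edge $e=\{(n,-k),(n,-k-1)\}$ has a single lift, the horizontal edge at which $f(\cdot,n)$ jumps from $k$ to $k+1$. The two triangles containing this lift lie in the horizontal strips above and below it, and each is a jump of the corresponding function $\varphi$. Their images are thus the triangles on the two sides of $e$, and (iii) holds again.
\end{proof}

\subsection{The tiles}\label{sub:tiles}
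For $x\in X$ put
\[
T_x=\overline{\bigcup_{k\geq0}\h^k(\tau^{-k}x)^*}.
\]
The sets in this union are finite, and they increase with $k$ because $\tau(y/\beta)=y$. Consequently
\begin{equation}\label{eq:set}
x^*\in T_x=\bigcup_{\tau^ky=x}\h^kT_y\qquad(k\geq0).
\end{equation}

\begin{lemma}\label{lem:tiles}
We have $\N=\bigcup_k\beta^k\tau^{-k}(0)$, and hence $\T=T_0$. The tiles $T_x$ are compact, have uniformly bounded diameters, and form a locally finite cover of $\Hc$. There is an integer $D$ such that $T_x\cap T_y\neq\emptyset$ implies $d(x,y)\leq D$.
\end{lemma}

\begin{proof}
Extend $\tau$ to $[0,1)$ by the same formula. This adds no preimages of points of $X$. Let $J_1=[0,1)$, $J_2=[0,s)$ and $J_3=[0,r)$. By~\eqref{eq:beta}, the integers cut $\beta J_i$ into translates of these three intervals, in the order spelled by $\sigma(i)$. By induction, the points of $\beta^k\tau^{-k}(0)$ cut $[0,\beta^k)$ into such translates in the order spelled by $\sigma^k(1)$, and $y\mapsto\tau^k(y/\beta^k)$ translates each piece back onto its interval $J_j$. So these points are the values of the proper prefixes of $\sigma^k(1)$. This proves the first assertion.

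Iterating $\h y^*=(\tau y)^*+\lfloor\beta y\rfloor1^*$ shows that $T_x$ lies within distance $a\|1^*\|/(1-\alpha)$ of $x^*$. If $x$ has coordinates $(m,n)$, then
\[
x^*=m(\e_3-r\e_1)+n(\e_2-s\e_1)+x\cdot1^*,
\]
where $\e_1,\e_2,\e_3$ is the standard basis of $\RR^3$. The two vectors in parentheses form a basis of $\Hc$, and $0\leq x<1$. Thus $T_x$ lies within a bounded distance of the point $(m,n)$ of a fixed lattice in $\Hc$. This gives local finiteness and the constant $D$. It also shows that the union $U$ of the tiles is closed and relatively dense. By~\eqref{eq:set} we have $\h^kU\subset U$ for all $k$, so $U$ is dense. Hence $U=\Hc$.
\end{proof}

As real numbers, the six neighbors of $0$ form the set $L=\{r,\,s,\,s-r,\,1-r,\,1-s,\,1-s+r\}$. By~\eqref{eq:beta}, the action of $\tau$ on them is
\begin{equation}\label{eq:orbits}
1-r\mapsto s\mapsto r\mapsto0,\qquad\qquad 1-s,\ 1-s+r\mapsto s-r\mapsto r\mapsto0 .
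\end{equation}

\begin{lemma}\label{lem:excl}
For $x\in X$, the point $x^*$ lies in $T_y$ only if $y=x$. Consequently:
\begin{itemize}
\item[(i)] $0\in\inte\T$;
\item[(ii)] if $y\in\Lambda$, $y\geq0$ and $y^*\in\T$, then $y\in\N$;
\item[(iii)] $T_x\cap\inte\T=\emptyset$ for $x\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x^*\in T_y$ and put $x_k=x/\beta^k$. By~\eqref{eq:set}, there are $y_k\in X$ with $y_0=y$, $\tau y_{k+1}=y_k$ and $x_k^*\in T_{y_k}$. The distances $d(x_k,y_k)$ are nondecreasing and at most $D$, so they are eventually constant. For large $k$, the number $x_k\geq0$ is so small that its neighbors are the numbers $x_k+\ell$ with $\ell\in L$, and that
\[
\tau^3(x_k+\ell)=\beta^3x_k+\tau^3\ell=x_{k-3}.
\]
Then $\tau^3$ collapses the first edge of every path starting at $x_k$. So the eventual distance is $0$, and $x=y$.

Now (i) follows from the case $x=0$ and Lemma~\ref{lem:tiles}. Next, suppose that $z\in X$ and $\h^kz^*\in\T$. By~\eqref{eq:set}, $z^*$ lies in a tile indexed by a point of $\tau^{-k}(0)$, so $\tau^kz=0$. Writing $y=\beta^kz$ gives (ii). We also get (iii), because the points $\h^kz^*$ with $\tau^kz=x$ are dense in $T_x$.
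\end{proof}

\section{Boundary parametrization}\label{sec:param}

In this section $a\geq b\geq1$ are arbitrary. Let $E_n$ be the set of edges with exactly one endpoint in $\tau^{-n}(0)$. By Lemma~\ref{lem:lift}(i), $E_{n+1}$ consists of the lifts of the edges of $E_n$.

The six triangles around $0$ form a closed gallery $G_0$. We obtain $G_{n+1}$ from $G_n$ by replacing each step $\delta,\delta'$ by the gallery from $\tilde\delta$ to $\tilde\delta'$ of Lemma~\ref{lem:lift}(iii). By induction, $G_n$ is a closed gallery that crosses each edge of $E_n$ once and crosses no other edge. This orders $E_n$ cyclically. The gallery visits every triangle having a side in $E_n$, and no triangle has three such sides. Therefore
\begin{equation}\label{eq:consec}
\text{two edges of $E_n$ that lie in a common triangle are consecutive.}
\end{equation}

Cut the circle $\Sone=\RR/\ZZ$ into six closed arcs $I_0(e)$, $e\in E_0$, following the cyclic order. Inductively, cut each arc $I_n(e)$ into closed arcs $I_{n+1}(e')$, where $e'$ runs in order through the lifts of $e$. For now, any positive lengths are allowed.

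\begin{proposition}\label{prop:C}
There is a continuous surjection $C:\Sone\to\partial\T$ such that
\begin{equation}\label{eq:C}
C(I_n(e))\subset\h^nT_x\qquad\text{for all $n\geq0$, $e\in E_n$ and $x\in e$.}
\end{equation}
\end{proposition}

\begin{proof}
Each division point of level $n$ corresponds to a triangle of $G_n$. Send it to $\h^nz^*$, where $z$ is any vertex of that triangle, and interpolate linearly. Since $\|x^*-z^*\|$ is bounded for adjacent $x,z$, this gives continuous maps $C_n:\Sone\to\Hc$ with
\[
\|C_n(t)-\h^nx^*\|=O(\alpha^n)\qquad\text{uniformly for $e\in E_n$, $t\in I_n(e)$, $x\in e$.}
\]
Fix such $e,t,x$, and let $k\geq n$. There are $e'\in E_k$ and $y\in e'$ with $t\in I_k(e')$ and $\tau^{k-n}y=x$. So $C_k(t)$ is within $O(\alpha^k)$ of the point $\h^ky^*$ of $\h^nT_x$. This compact set has diameter $O(\alpha^n)$. Hence the maps $C_k$ converge uniformly, and their limit $C$ satisfies~\eqref{eq:C}. The case $n=0$ and Lemma~\ref{lem:excl}(iii) give $C(\Sone)\subset\partial\T$.

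Conversely, let $p\in\partial\T$. By Lemma~\ref{lem:tiles}, $p$ lies in $T_0$ and in another tile. For each $n$, equation~\eqref{eq:set} provides $x\in\tau^{-n}(0)$ and $y\notin\tau^{-n}(0)$ with $p\in\h^n(T_x\cap T_y)$. A shortest path from $x$ to $y$ has length at most $D$ and contains an edge of $E_n$. By~\eqref{eq:C}, $p$ is therefore within $O(\alpha^n)$ of the compact set $C(\Sone)$. Letting $n\to\infty$ gives $p\in C(\Sone)$.
\end{proof}

This proposition is all that Section~\ref{sec:proof} needs from the construction, together with~\eqref{eq:consec}. For Theorem~\ref{thm:param} we choose the lengths by means of the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weights}
We have $\lambda>1$. There is a positive function $\omega$ on the set of edges, taking finitely many values, all in $\QQ(\lambda)$, such that the sum of $\omega$ over the lifts of any edge $e$ is $\lambda\omega(e)$.
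\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Normalize $\omega$ to have sum $1$ over $E_0$. Give $I_n(e)$ the length $\lambda^{-n}\omega(e)$, and take $0$ as a division point of level $0$. All division points then lie in $\QQ(\lambda)$. Two parameters at distance at most $\lambda^{-n}\min\omega$ lie in equal or adjacent arcs of level $n$. By~\eqref{eq:C}, their images are at distance $O(\alpha^n)$. This is H\"older continuity with exponent $-\log\alpha/\log\lambda$.

Let $\Delta_n$ join, in order, the images under $C$ of the division points of level $n$. The vertex sets are nested, and $\Delta_n\to C(\Sone)=\partial\T$ by uniform continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:disk}}\label{sec:proof}

We begin with the tiles that are not disks. We use the following case of Hopf's chord theorem~\cite[Satz~I]{Hopf}, whose short proof is reproduced in the appendix of~\cite{BDD}. \emph{If a compact connected subset of the plane contains two points differing by $2v$, then it contains two points differing by $v$.}

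\begin{lemma}\label{lem:chord}
Let $T$ be a closed topological disk in the plane. If $T$ contains points $q$ and $q+2v$, then $\inte T$ contains two points differing by $v$.
\end{lemma}

\begin{proof}
We may assume $v\neq0$. Join $q$ to $q+2v$ by an arc that lies in $\inte T$, except possibly for its endpoints. By Hopf's theorem, the arc contains points $p$ and $p+v$. These are not both endpoints, so one of them is in $\inte T$. Since $T$ is the closure of its interior, a small change of $p$ puts both in $\inte T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}, case $2b-a\geq4$]
Let $v=(s-r)^*$. We show that $\T$ violates Lemma~\ref{lem:chord}.

Suppose that $\inte\T$ contains two points differing by $v$. The points $y^*$ with $y\in\Lambda$, $y\geq0$, are dense in every tile, hence in $\Hc$. So one of them satisfies $y^*,y^*+v\in\T$. By Lemma~\ref{lem:excl}(ii), both $y$ and $y+s-r$ belong to $\N$. Thus $s-r$ is the value of a word, and so a nonnegative integer combination of $1,s,r$. This contradicts linear independence.

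It remains to find two points of $\T$ differing by $2v$. If $u$ is a prefix of $w$, then so are $\sigma(u)$ and $\sigma^2(u)1^a$, because $\sigma^2(i)$ begins with $1^a$ for every letter $i$. Hence
\[
\h\T\subset\T\qquad\text{and}\qquad\h^2\T+j\cdot1^*\subset\T\quad(j=0,\dots,a).
\]
Put $c=2(a-b+2)$. The hypothesis says that $c\leq a$. So the fixed point $p$ of the contraction $z\mapsto\h^2z+c\cdot1^*$ lies in $\T$. Then $\T$ also contains $\h p$ and
\[
q=\h^2p+(c-2)\cdot1^*=p-2\cdot1^*.
\]
By~\eqref{eq:beta},
\begin{equation}\label{eq:threshold}
(1+\beta)(1-s+r)=a-b+2 .
\end{equation}
Therefore $(\mathrm{id}+\h)(p-\h p)=c\cdot1^*=(\mathrm{id}+\h)(2\cdot1^*-2v)$. As $\mathrm{id}+\h$ is invertible, we get $\h p=q+2v$.
\end{proof}

In the other direction, the condition on $a$ and $b$ enters only through the following lemma.

\begin{lemma}\label{lem:six}
Suppose that $2b-a\leq3$. If $d(x,y)=2$, then $d(\tau^6x,\tau^6y)\leq1$.
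\end{lemma}

\begin{proof}
By~\eqref{eq:srs}, there are integers $m_i$ with $\tau^ix=(m_i,m_{i+1})$. In terms of real numbers, \eqref{eq:coord} and~\eqref{eq:beta} give
\begin{align*}
\tau^ix&=rm_i+sm_{i+1}+m_{i+2}\in[0,1),\\
\beta\tau^ix-\tau^{i+1}x&=m_i+bm_{i+1}+am_{i+2}-m_{i+3}\in\{0,\dots,a\}.
\end{align*}
Define $m_i'$ in the same way from $y$, and put $u_i=m_i-m_i'$. Subtracting, we obtain for all $i\geq0$
\begin{gather}
|ru_i+su_{i+1}+u_{i+2}|<1,\label{eq:three}\\
|u_i+bu_{i+1}+au_{i+2}-u_{i+3}|\leq a.\label{eq:four}
\end{gather}
Suppose that the conclusion fails. Then Lemma~\ref{lem:lift}(i) gives
\[
\max\{|u_i|,|u_{i+1}|,|u_i+u_{i+1}|\}=2\qquad(0\leq i\leq6).
\]
So in the sequence $u_0,\dots,u_7$, a term next to $0$ is $\pm2$, and a term next to $1$ is $1$ or $-2$. Let $2\leq i\leq5$. We show that $|u_i|=2$, changing the sign of the whole sequence when convenient.

If $u_i=0$, we may take $u_{i-1}=2$. Then~\eqref{eq:three} forces $u_{i+1}=-2$ and $r>1/2$, whence $a=1$. But~\eqref{eq:four} gives $a\geq u_{i-2}+2b+2\geq2$, a contradiction.

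If $u_i=1$, note that~\eqref{eq:three} forbids the blocks $(1,1,1)$ and $(-2,1,-2)$. So $u_i$ belongs to a block $(-2,1,1,-2)$. For this block~\eqref{eq:four} reads $a+b\leq a$, again a contradiction.

Hence $(u_2,u_3,u_4,u_5)=\pm(2,-2,2,-2)$. Now~\eqref{eq:four} reads $2(a-b+2)\leq a$, that is, $2b-a\geq4$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}, case $2b-a\leq3$]
We first show that
\begin{equation}\label{eq:adjacent}
T_x\cap T_y\neq\emptyset\quad\Longrightarrow\quad d(x,y)\leq1.
\end{equation}
Apply Lemma~\ref{lem:six} to the first two edges of a shortest path, and Lemma~\ref{lem:lift}(i) to the rest. This shows that $\tau^6$ strictly decreases every distance greater than $1$. If $T_x$ meets $T_y$, then by~\eqref{eq:set} there are $x'\in\tau^{-6D}x$ and $y'\in\tau^{-6D}y$ whose tiles meet. So $d(x',y')\leq D$, and~\eqref{eq:adjacent} follows.

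In the construction of Section~\ref{sec:param}, cut each arc into parts of equal length. We claim that the maximal length of the arcs of level $n$ tends to $0$. Suppose that an edge $e$ is the image under $\tau^6$ of only one edge $e'$. By Lemma~\ref{lem:lift}(iii), applied six times, $\tau^6$ maps the two triangles containing $e'$ onto the two triangles containing $e$. The vertices opposite $e'$ then remain at distance $2$, contrary to Lemma~\ref{lem:six}. So every arc is split within six levels, which proves the claim.

Now let $C(t)=C(t')$. Given $n$, choose $e,e'\in E_n$ with $t\in I_n(e)$ and $t'\in I_n(e')$. By~\eqref{eq:C}, all tiles $T_x$ with $x\in e\cup e'$ contain the point $\h^{-n}C(t)$. By~\eqref{eq:adjacent}, the points of $e\cup e'$ are pairwise adjacent. So either $e=e'$, or $e\cup e'$ is a triangle. By~\eqref{eq:consec}, the arcs $I_n(e)$ and $I_n(e')$ are equal or adjacent. Letting $n\to\infty$ gives $t=t'$.

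Thus $\partial\T=C(\Sone)$ is a simple closed curve. Each of its two complementary components lies in $\T$ or is disjoint from $\T$. Since $\T$ is compact and has nonempty interior, it is the union of the curve and the bounded component. By the Sch\"onflies theorem, this union is a closed topological disk.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The two halves of the proof meet the same obstruction. Two orbits whose lattice difference alternates between $(2,-2)$ and $(-2,2)$ have digits $\lfloor\beta\tau^ix\rfloor$ that differ by $2(a-b+2)$. The digit set $\{0,\dots,a\}$ allows this difference exactly when $2b-a\geq4$. Lemma~\ref{lem:six} shows that there is no other way to stay at distance $2$, and~\eqref{eq:threshold} turns the same digit difference into the chord $2v$.

Lemma~\ref{lem:lift} uses only formula~\eqref{eq:srs} and the inequalities $0<r<s<1$. It therefore holds for every two-dimensional shift radix system with parameters in this range. It would be interesting to know which of the corresponding tiles of~\cite{BSSST} are disks.

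\appendix

\section{Proof of Lemma~\ref{lem:weights}}\label{app}

Every edge can be written uniquely as $e=\{z,z'\}$ with $z'\equiv z+g\pmod1$ and $g\in\{s,r,s-r\}$. We give it one of five types:
\begin{itemize}
\item for $g=s$, type $P$;
\item for $g=r$, type $Q$ if $z\geq s-r$, and type $Q'$ otherwise;
\item for $g=s-r$, type $R$ if $z\geq r$, and type $R'$ otherwise.
\end{itemize}
Every edge is also uniquely of the form $\{u,u+\ell\}$ with $\ell\in L$, $u\in X$ and $u<1-\ell$. We have $\tau(u+\ell)\equiv\tau u+\tau\ell\pmod1$, and $\tau\ell\in\{0,s,r,s-r\}$ by~\eqref{eq:orbits}. So this edge is a lift of $e$ exactly when $\tau\ell=g$ and $\tau u=z$. For each such $\ell$, the possible points $u$ are the numbers $(z+i)/\beta$, where $i\geq0$ is an integer with $z+i<\beta(1-\ell)$. From~\eqref{eq:beta} we obtain:
\[
\begin{array}{c|c|c|l}
g&\ell&\beta(1-\ell)&\text{type of the lift}\\\hline
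s&1-r&1&Q\\
r&s&a-b+(s-r)&P\\
r&s-r&a-b+1+(s-r)&R'\text{ if }i=0,\text{ otherwise }R\\
s-r&1-s&b+r&P\\
s-r&1-s+r&b-1+r&R
\end{array}
\]
Let $\omega$ depend only on the type, and denote its values by the names of the types. Counting the integers $i$ in each row, we find that the required equations are
\begin{align*}
\lambda P&=Q,&\lambda Q&=(a-b)(P+R)+R',&\lambda R&=bP+(b-1)R,\\
&&\lambda Q'&=\lambda Q+P+R,&\lambda R'&=\lambda R+P+R.
\end{align*}
Take
\[
P=\lambda-b+1,\quad Q=\lambda P,\quad R=b,\quad Q'=Q+1+\lambda^{-1},\quad R'=R+1+\lambda^{-1}.
\]
Then $P+R=\lambda+1$, and four of the equations hold identically. The equation for $\lambda Q$ becomes
\[
\lambda^3(\lambda-b+1)=(a-b)\lambda^2+(a+1)\lambda+1,
\]
which says that $\lambda$ is a root of~\eqref{eq:lambda}. That polynomial takes the value $-2a$ at $1$, so $\lambda>1$. The last display now gives $P>0$, so all five values are positive.\qed

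\end{document}
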